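# Malliavin smoothness of stochastic reaction–diffusion equations up to the critical growth of the noise coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $du+Au\,dt=f(u)\,dt+\sigma(u)B\,dW$ on a bounded domain, with dissipative $f$. Marinelli proved that $u(t,x)\in\mathbb D^{1,p}$ when $\sigma$ is Lipschitz and the noise is of trace class and either spatially bounded or positively correlated. We prove Malliavin differentiability of every order, assuming only that $B$ is a bounded operator into a suitable $L^q$. If the drift damps like $-|u|^\beta u$, the coefficient $\sigma$ may be superlinear: for the Laplacian, $\sigma'$ may grow with any exponent $\gamma<(1-d/q)\beta/2$. We show that the result fails at the critical exponent, in every dimension. We also obtain smooth joint densities.

## 1. Introduction

### 1.1 Setting

Let $G\subset\mathbb R^d$ be a bounded open set. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, with augmented natural filtration $(\mathcal F_t)$. On $[0,T]$ consider

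$$du+Au\,dt=f(u)\,dt+\sigma(u)B\,dW,\qquad u(0)=u_0\in L^\infty(G).\tag{1}$$

Fix $q\in[2,\infty)$ and $\eta\in(0,1)$, and put
$$a=\frac{1-\eta}{2}.$$
We assume the following throughout.

**(S)** $-A$ generates a positivity-preserving $C_0$-semigroup $S$ on $L^q(G)$ with $S(t)1\le1$. For $0<t\le T$, $S(t)$ maps $L^q(G)$ into $C(\overline G)$, and $\|S(t)\phi\|_\infty\le Ct^{-\eta/2}\|\phi\|_{L^q}$.

**(B)** $B:U\to L^q(G)$ is a bounded linear operator.

For the Dirichlet or Neumann Laplacian on a smooth domain, (S) holds with $\eta=d/q$ whenever $q>d$. Space-time white noise on an interval is the case $B=\mathrm{Id}$, $q=2$, $a=1/4$.

A random field is *regular* if it is adapted and its paths are bounded and continuous on $(0,T]\times\overline G$. A *solution* is a regular field satisfying the mild form of (1). The Malliavin derivative $D$ takes values in $H=L^2(0,T;U)$.

### 1.2 Previous results

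For coefficients with bounded derivatives, Malliavin smoothness and smooth densities are classical [1, 10]. For monotone drifts of polynomial growth and *additive* noise, they were obtained by Marinelli, E. Nualart and Quer-Sardanyons [8]. For multiplicative noise, the best results I know are the following.

* Marinelli and Quer-Sardanyons [9] proved that $u(t,x)\in\mathbb D^{1,p}_{\rm loc}$, and deduced absolute continuity.
* Marinelli [7] proved that $u(t,x)\in\mathbb D^{1,p}$ when $f$ is decreasing, $f$ and $f'$ grow polynomially, $\sigma'$ is bounded, and $B$ is $\gamma$-radonifying into $L^q$ with $q>d$. One further hypothesis is needed. If $B$ is $\gamma$-radonifying into a space embedded in $L^\infty$, he obtains $\mathbb E\sup_{t,x}|Du(t,x)|^p<\infty$. If $BB^*$ is positivity preserving, he obtains $\sup_{t,x}\mathbb E|Du(t,x)|^p<\infty$.
* Salins and Tindel [13] proved first-order differentiability and existence of a density on $\mathbb R^d$. They assume that $f'$ is bounded above with $|f'(y)|\le Ce^{C|y|^\nu}$, that $\sigma$ is Lipschitz and bounded below, and that the covariance is homogeneous and nonnegative.
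* For superlinear $\sigma$, Salins [12] proved non-explosion under the condition $\gamma<a\beta$ in (D) below, with $\eta$ defined by spectral conditions. That paper does not consider derivatives.

Pathwise methods give local Malliavin differentiability without moment bounds [14] and, for bounded $\sigma$, differentiability in the initial datum [5].

### 1.3 New results

We consider two alternative hypotheses on $f,\sigma\in C^1(\mathbb R)$.

**(L)** For some $\kappa\ge0$, $f'\le\kappa$ and $|\sigma'|\le\kappa$.

**(D)** There are $\beta,c_0>0$, $C_0,C\ge0$, $\beta'\in[0,\beta)$ and $\gamma\in[0,a\beta)$ such that
$$f(y)\operatorname{sgn}y\le C_0-c_0|y|^{1+\beta},\qquad f'(y)\le C(1+|y|)^{\beta'},\qquad|\sigma'(y)|\le C(1+|y|)^\gamma .$$

**Theorem 1.** *Let $k\ge1$, and let $f,\sigma\in C^k(\mathbb R)$ satisfy (L) or (D). Suppose that $f^{(j)}$ and $\sigma^{(j)}$ have polynomial growth for $2\le j\le k$; this is no condition when $k=1$. Then (1) has a unique solution, and $u(t,x)\in\mathbb D^{k,p}$ for all $(t,x)\in(0,T]\times\overline G$ and $p<\infty$. The fields $D^ju$ have jointly continuous versions, and*
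$$\mathbb E\sup_{0<t\le T}\ \sup_{x\in\overline G}|D^ju(t,x)|^p_{H^{\otimes j}}<\infty\qquad(0\le j\le k,\ p<\infty).$$
*Under (L), the bounds for $j=0,1$ depend on $f$ and $\sigma$ only through upper bounds for $\kappa$, $|f(0)|$ and $|\sigma(0)|$.*

The setting of [7] satisfies (S) for every $\eta\in(d/q,1)$. This follows from analyticity and the embedding $\operatorname{dom}(A^\alpha)\hookrightarrow C(\overline G)$, $\alpha>d/(2q)$, on which its solution theory rests. So the case (L), $k=1$, already contains both theorems of [7]. It removes their two extra hypotheses, the radonifying assumption, and the growth conditions on $f$.

To my knowledge, the case $k\ge2$ is new for multiplicative noise with superlinear drift, and case (D) is new even for $k=1$. Under (D), $\sigma$ need not be Lipschitz and $f$ need not be one-sided Lipschitz.

The restriction $\gamma<a\beta$ cannot be relaxed. Write $\langle y\rangle=(1+y^2)^{1/2}$.

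**Theorem 2.** *Let $d\ge1$, $q\in[2,\infty)$, $q>d$, $\eta=d/q$, $\beta>0$ and $\gamma=a\beta$. Let $-A$ be the Dirichlet Laplacian on $G=\{|x|<2\}$, let $T=2$, and let*
$$f(y)=-y\langle y\rangle^\beta,\qquad\sigma(y)=\varepsilon\langle y\rangle^{1+\gamma}.$$
*There are $B$ satisfying (B) and $u_0\in C_c(G)$ with the following property. For every sufficiently small $\varepsilon>0$, equation (1) has a unique solution, but for all sufficiently large $p$*
$$\sup_{t\le T}\mathbb E|u(t,0)|^p=\infty\qquad\text{and}\qquad\sup_{t\le T}\mathbb E|Du(t,0)|_H^p=\infty .$$
*The last expectation is read as $\infty$ if $u(t,0)\notin\mathbb D^{1,p}$.*

For densities we need two more hypotheses. The first consists of classical kernel bounds, which hold for the Dirichlet and Neumann Laplacians on smooth domains. Let $K_t(x,y)$ be the kernel of $S(t)$, and let $q'$ be the conjugate exponent of $q$.

**(K)** $\eta=d/q$, $K_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}$, and for $0<t\le t'\le T$
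$$\|K_{t'}(x',\cdot)-K_t(x,\cdot)\|_{L^{q'}}\le Ct^{-(1+\eta)/2}\big(t'-t+|x-x'|^2\big)^{1/2}.$$

The second says that the noise is nondegenerate at given points $x_1,\dots,x_m\in G$.

**(N)** There are $c>0$ and $0<\nu<4a$ such that, for all small $\delta>0$ and all $\xi\in\mathbb R^m$,
$$\int_0^\delta\Big|\sum_i\xi_iB^*K_s(x_i,\cdot)\Big|_U^2\,ds\ge c\,\delta^\nu|\xi|^2 .$$

**Theorem 3.** *Assume (K), (N), and the hypotheses of Theorem 1 for every $k$. For each $t\in(0,T]$, the law of $(u(t,x_1),\dots,u(t,x_m))$ has a $C^\infty$ density on $\{\sigma\ne0\}^m$.*

Here are two cases in which (N) holds for the Laplacian and distinct points $x_i$.

* For white noise on an interval, take $\nu=1/2$. Indeed, $\delta^{-1/2}\int_0^\delta K_{2s}(x_i,x_j)\,ds\to(2\pi)^{-1/2}1_{\{i=j\}}$.
* Suppose the noise has a covariance kernel $Q\in C(\overline G\times\overline G)$, of any sign, with $(Q(x_i,x_j))$ nonsingular. Take $q>2d$ and $\nu=1$. The integrand in (N) tends to $\sum\xi_i\xi_jQ(x_i,x_j)$ as $s\to0$.

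For example, the white-noise Allen–Cahn equation
$$\partial_tu=\partial_x^2u+u-u^3+\langle u\rangle^{s}\,\dot W$$
on an interval has $u(t,x)\in\mathbb D^\infty$, and smooth joint densities at distinct interior points, for every $s<3/2$.

Theorem 2 shows optimality within the class (B); it is not a claim about each individual $B$. Unbounded domains, as in [13], are not treated here.

### 1.4 Method

The main tool is an estimate for Hilbert-space-valued linear equations with unbounded random coefficients (Proposition 6). It does not involve the negative part of the potential, and it controls the other coefficients through one exponential moment. Under (D), that moment is finite because the solution comes down from infinity (Proposition 8).

Several ingredients are borrowed. The factorization method is from [4]. Lemma 5 is a version of the supremum-norm estimate for dissipative drifts used in [13]. Lemma 9 is a version of estimates in [2, 12]. The passage from conditional bounds to exponential moments is Khasminskii's argument [6]. Controlling linearised equations by exponential moments is familiar for finite-dimensional SDEs; see [3].

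## 2. Convolution estimates

Let $\mathcal K$ be a separable Hilbert space. All Hilbert norms are written $|\cdot|$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $2\le p<\infty$, and $\|\cdot\|_{L^p}$, $\|\cdot\|_\infty$ for norms over $G$. Put
$$v_t^*=\sup_{0<s\le t}\|v(s)\|_\infty,\qquad v_0^*=0,\qquad v^*=v_T^*,\qquad L^{\infty-}=\bigcap_{p<\infty}L^p(\Omega).$$

By (S), $S(t)$ has a kernel $K_t\ge0$ with
$$\int_GK_t(x,y)\,dy\le1,\qquad\|K_t(x,\cdot)\|_{L^{q'}}\le Ct^{-\eta/2}.$$
The kernel extends $S(t)$ to $\mathcal K$-valued functions. Jensen's inequality gives $|S(t)\phi|^{p/q}\le S(t)|\phi|^{p/q}$ for $p\ge q$, and so
$$\|S(t)\phi\|_\infty\le Ct^{-\eta q/(2p)}\|\phi\|_{L^p}.\tag{2}$$

Identify $H\otimes\mathcal K$ with $L^2(0,T;\mathrm{HS}(U,\mathcal K))$. For a predictable $\mathcal K$-valued field $\Phi$ and $0\le\alpha<a$, define $J_\alpha\Phi(t,x)\in H\otimes\mathcal K$ and $I_\alpha\Phi(t,x)\in\mathcal K$ by
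$$[J_\alpha\Phi(t,x)](s)h=1_{\{s<t\}}(t-s)^{-\alpha}\int_GK_{t-s}(x,y)\Phi(s,y)(Bh)(y)\,dy,$$
$$I_\alpha\Phi(t,x)=\int_0^T[J_\alpha\Phi(t,x)](s)\,dW(s).$$
Write $J=J_0$, $I=I_0$ and $S*\Phi(t)=\int_0^tS(t-s)\Phi(s)\,ds$. The mild form of (1) is
$$u=S(\cdot)u_0+S*f(u)+I\sigma(u).$$

Let $g\in L^{q'}(G;\mathcal K)$ have coordinates $g_i$ in an orthonormal basis. The squared Hilbert–Schmidt norm of $h\mapsto\int_Gg\,Bh$ is
$$\sum_i|B^*g_i|^2\le\|B\|^2\sum_i\|g_i\|_{L^{q'}}^2\le\|B\|^2\|g\|^2_{L^{q'}(G;\mathcal K)}.$$
The last step is Minkowski's inequality, which applies because $q'\le2$. Hence
$$|J_\alpha\Phi(t,x)|^2\le\|B\|^2\int_0^t(t-s)^{-2\alpha}\big\|K_{t-s}(x,\cdot)\,|\Phi(s,\cdot)|\big\|_{L^{q'}}^2\,ds.\tag{3}$$
The Burkholder–Davis–Gundy (BDG) and Minkowski inequalities then give
$$\|I_\alpha\Phi(t,x)\|_p^2\le C\|J_\alpha\Phi(t,x)\|_p^2\le C\int_0^t(t-s)^{-2\alpha-\eta}\sup_y\|\Phi(s,y)\|_p^2\,ds.\tag{4}$$

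**Lemma 4.**

*(a) Suppose $\sup_{t,x}\|\Phi(t,x)\|_p<\infty$ for all $p$. Then $S*\Phi$, $J\Phi$ and $I\Phi$ have versions that are continuous on $[0,T]\times\overline G$, vanish at $t=0$, and have suprema in $L^{\infty-}$.*

*(b) Let $1/a<r\le\infty$ and $0\le\theta<a-1/r$. For every sufficiently large $p$ there is $C$ with the following property. If $\Phi$ vanishes up to time $s$ and $s+\delta\le T$, then*
$$\|(I\Phi)^*_{s+\delta}\|_p\le C\delta^\theta\,\Big\|\,\|\Phi\|_{L^r(s,s+\delta;L^\infty)}\Big\|_p .$$
*When the right side is finite, $I\Phi$ has a continuous version up to time $s+\delta$.*

*Proof.* Put $R_\alpha g(t)=\int_0^t\rho^{\alpha-1}S(\rho)g(t-\rho)\,d\rho$. Suppose that $p\ge q$, $\alpha p>1+\eta q/2$, and $g$ vanishes up to time $s$. By (2) and Hölder's inequality,
$$(R_\alpha g)^*_{s+\delta}\le C\delta^{\alpha-\frac1p-\frac{\eta q}{2p}}\|g\|_{L^p((s,s+\delta)\times G)}.\tag{5}$$
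Since translations are continuous in $L^p$, $R_\alpha g$ is jointly continuous.

We have $S*\Phi=R_1\Phi$. For $0<\alpha<a$, the semigroup law, the Beta integral and the ordinary and stochastic Fubini theorems give
$$J\Phi=\tfrac{\sin\pi\alpha}{\pi}R_\alpha J_\alpha\Phi,\qquad I\Phi=\tfrac{\sin\pi\alpha}{\pi}R_\alpha I_\alpha\Phi,$$
provided $\sup_{t,x}\|J_\alpha\Phi(t,x)\|_2<\infty$. Part (a) now follows from (4) and (5).

For (b), take $0<\alpha<a-1/r$. By (3) and Hölder's inequality,
$$|J_\alpha\Phi(t,x)|\le C\delta^{a-\alpha-1/r}\|\Phi\|_{L^r(s,s+\delta;L^\infty)}\qquad(t\le s+\delta).$$
BDG and (5) give the claim with exponent $a-1/r-\eta q/(2p)$, which exceeds $\theta$ for large $p$. ∎

We use three consequences without further comment. By localisation, $I\Phi$ has a continuous version whenever $\Phi$ has bounded paths. For a stopping time $\tau$, $I\Phi=I(\Phi1_{(0,\tau]})$ on $[0,\tau]$. Finally, (b) holds conditionally on $\mathcal F_s$, as one sees by multiplying $\Phi$ by indicators of events in $\mathcal F_s$.

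## 3. The linear estimate

If $w=S(\cdot)\phi+S*g$ with $\phi$ and $g$ bounded, then Fubini's theorem gives, for every $\lambda>0$,
$$w(t)=e^{-\lambda t}S(t)\phi+\int_0^te^{-\lambda(t-s)}S(t-s)\big(g(s)+\lambda w(s)\big)\,ds.\tag{6}$$

**Lemma 5.** *Let $v,z$ be bounded measurable $\mathcal K$-valued functions, and let $F\le0$ be a bounded measurable scalar function. If $v=z+S*(Fv)$ on $(0,t]$, then $v_t^*\le2z_t^*$.*

*Proof.* Put $w=v-z$ and take $\lambda>\sup|F|$. Then
$$|Fv+\lambda w|=|(\lambda+F)w+Fz|\le\lambda\max(w_t^*,z_t^*).$$
By (6), $w_t^*\le(1-e^{-\lambda t})\max(w_t^*,z_t^*)$. This forces $w_t^*\le z_t^*$. ∎

**Proposition 6.** *Fix $r\in(1/a,\infty)$. For every sufficiently large $p$ there is $\lambda$, depending only on $p,r,S,B,T$, with the following property. Let $F,\Sigma$ be predictable scalar fields with bounded paths, let $v,z$ be regular $\mathcal K$-valued fields, and let $\tau\le T$ be a stopping time. Suppose that*
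$$v=z+S*(Fv)+I(\Sigma v)\quad\text{on }(0,\tau].\tag{7}$$
*Put $\Lambda_t=\int_0^t\big(\|F^+(s)\|_\infty+\|\Sigma(s)\|_\infty^r\big)\,ds$. Then*
$$\|v_\tau^*\|_p\le8\,\|e^{\lambda\Lambda_\tau}\|_{2p}\,\|z_\tau^*\|_{2p}.$$

*Proof.* We may assume that $v_\tau^*$ is bounded. Otherwise replace $\tau$ by $\tau\wedge\inf\{t>0:\|v(t)\|_\infty>N\}$ and let $N\to\infty$.

Let $C_*$ be the constant of Lemma 4(b) for $\theta=0$ and exponent $2p$. Choose $\epsilon>0$ with $2(\epsilon+C_*\epsilon^{1/r})\le\frac12$. For $n\ge1$ put
$$\tau_n=\tau\wedge\inf\{t:\Lambda_t\ge n\epsilon\},\qquad m_n=\|v^*_{\tau_n}\|_{2p}<\infty .$$
Lemma 5, applied pathwise with potential $-F^-$, gives
$$v^*_{\tau_n}\le2z^*_\tau+2\big(S*(F^+v)\big)^*_{\tau_n}+2\big(I(\Sigma v1_{(0,\tau_n]})\big)^* .$$
Split $(0,\tau_n]$ at the times $\tau_i$. On each piece $\Lambda$ increases by at most $\epsilon$, so
$$\big(S*(F^+v)\big)^*_{\tau_n}\le\epsilon\sum_{i\le n}v^*_{\tau_i},\qquad\|\Sigma v\|_{L^r(0,\tau_n;L^\infty)}\le\epsilon^{1/r}\sum_{i\le n}v^*_{\tau_i}.$$
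Lemma 4(b) therefore yields
$$m_n\le2\|z_\tau^*\|_{2p}+\tfrac12\sum_{i\le n}m_i.$$
By induction, $m_n\le2^{n+1}\|z^*_\tau\|_{2p}$.

On the event $\{(n-1)\epsilon\le\Lambda_\tau<n\epsilon\}$ we have $\tau_n=\tau$. Choose $\lambda$ with $e^{\lambda\epsilon}=4$. The Hölder and Markov inequalities give
$$\|v^*_\tau\|_p\le\sum_{n\ge1}m_n\,\mathbb P\big(\Lambda_\tau\ge(n-1)\epsilon\big)^{\frac1{2p}}\le\|z_\tau^*\|_{2p}\,\|e^{\lambda\Lambda_\tau}\|_{2p}\sum_{n\ge1}2^{n+1}4^{1-n}.$$
The last sum equals $8$. ∎

## 4. Truncated equations

We use the following standard facts from [11, Chapter 1], along with the chain and product rules.

* **(M1)** $D$ is closed. If $X_n\to X$ in $L^p(\Omega)$ and $(X_n)$ is bounded in $\mathbb D^{k,p}$, then $X\in\mathbb D^{k,p}$ and the derivatives converge weakly.
* **(M2)** $D$ is local: $DX=0$ almost surely on $\{X=0\}$. Likewise, two Itô integrals agree almost surely on any event on which their integrands agree.
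* **(M3)** For a predictable integrand $X$ in $\mathbb D^{1,2}$, $D_s\int X\,dW=X(s)+\int D_sX\,dW$. In our notation, $D(I\Phi)=J\Phi+I(D\Phi)$.

Write $v_j=D^ju$. The iterated chain rule reads
$$D^j[g(u)]=g'(u)v_j+P_j^g .$$
Here $P_1^g=0$. For $j\ge2$, $P_j^g$ is a finite sum of terms $g^{(l)}(u)\,v_{i_1}\otimes\dots\otimes v_{i_l}$ with permuted tensor factors, where $2\le l\le j$ and the positive integers $i_1,\dots,i_l$ sum to $j$.

Put $\Psi_0=\sigma(u)$ and $\Psi_j=\sigma'(u)v_j+P_j^\sigma$. Differentiating the mild equation $j$ times gives
$$v_j=z_j+S*(f'(u)v_j)+I(\sigma'(u)v_j),\qquad z_j=S*P_j^f+IP_j^\sigma+\sum_{i=1}^j\pi_i\,J\Psi_{j-1},\tag{8}$$
where each $\pi_i$ permutes the factors of $H^{\otimes j}$. Note that $z_j$ involves only $u,v_1,\dots,v_{j-1}$. We first justify this for compactly supported coefficients.

**Lemma 7.** *If $f,\sigma\in C_c^k(\mathbb R)$, then (1) has a solution with $u(t,x)\in\mathbb D^{k,p}$ for all $p$. The fields $u,v_1,\dots,v_k$ have regular versions with suprema in $L^{\infty-}$, and (8) holds.*

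*Proof.* Let $N_{p,\lambda}(\Phi)=\sup_{t,x}e^{-\lambda t}\|\Phi(t,x)\|_p$. By (4) and Minkowski's inequality, the operator norms of $I$ and $S*$ for $N_{p,\lambda}$ tend to $0$ as $\lambda\to\infty$. So the Picard iterates
$$u^0=S(\cdot)u_0,\qquad u^{m+1}=S(\cdot)u_0+S*f(u^m)+I\sigma(u^m)$$
converge in every $N_{p,0}$ to a field $u$ satisfying the mild equation.

By induction on $m$, using (M3) and (4), we have $N_{p,0}(D^ju^m)<\infty$ for all $j\le k$ and all $p$. Moreover, $D^ju^{m+1}$ equals the right side of (8) evaluated at $u^m$.

Suppose the derivatives of order less than $j$ are bounded in every $N_{p,0}$, uniformly in $m$. By Hölder's inequality and (4), so are the terms $z_j$. For large $\lambda$ we get
$$N_{p,\lambda}(D^ju^{m+1})\le C+\tfrac12N_{p,\lambda}(D^ju^m).$$
By induction on $j$, all derivatives up to order $k$ are bounded uniformly in $m$.

By (M1), $\sup_{t,x}\|u(t,x)\|_{\mathbb D^{k,p}}<\infty$ for all $p$. We may therefore differentiate the equation for $u$, which gives (8). Lemma 4(a), applied to each term, gives the regular versions and the moments of their suprema. ∎

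Now let $f,\sigma\in C^k(\mathbb R)$ be arbitrary. For integers $n>\|u_0\|_\infty$, choose $f_n,\sigma_n\in C_c^k$ that agree with $f,\sigma$ on $[-n,n]$. Let $u_n$ be the corresponding solution, and put
$$T_n=T\wedge\inf\{t>0:\|u_n(t)\|_\infty\ge n\}.$$

Consider two solutions whose coefficients agree on $[-n,n]$. Until one of them reaches norm $n$, their difference satisfies (7) with $z=0$ and with $F,\Sigma$ bounded by constants. By Proposition 6 they coincide up to that time.

This proves uniqueness for (1). It also shows that setting $u=u_n$ on $(0,T_n]$ defines a local solution on $\mathcal T=\bigcup_n(0,T_n]$. If $\sup_{t\in\mathcal T}\|u(t)\|_\infty<\infty$ almost surely, then $T_n=T$ eventually, and $u$ is a solution.

## 5. A priori bounds

**Proposition 8.** *Under (L) or (D), the solution exists and $u^*\in L^{\infty-}$. Moreover, there is $r\in(1/a,\infty)$ such that*
$$\mathbb E\exp\Big(\lambda\int_0^T\big(\|f'(u(t))^+\|_\infty+\|\sigma'(u(t))\|_\infty^r\big)\,dt\Big)<\infty\quad\text{for every }\lambda>0.\tag{9}$$

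*Proof under (L).* On $(0,T_n]$, the field $u_n$ satisfies (7) with
$$z=S(\cdot)u_0+S*f(0)+I\sigma(0),\qquad F=\int_0^1f'(\vartheta u_n)\,d\vartheta,\qquad\Sigma=\int_0^1\sigma'(\vartheta u_n)\,d\vartheta .$$
Here $F\le\kappa$ and $|\Sigma|\le\kappa$. Proposition 6 bounds $\|(u_n)^*_{T_n}\|_p$ uniformly in $n$. The bound depends on $f,\sigma$ only through $\kappa$, $|f(0)|$ and $|\sigma(0)|$. The integrand in (9) is bounded. ∎

For (D) we need a deterministic lemma. Put $y_0=(C_0/c_0)^{1/(1+\beta)}$.

**Lemma 9.** *Let $f\in C^1$ satisfy the first inequality in (D). Let $u$ be bounded on $[s,t_1]\times G$ and satisfy*
$$u(t)=S(t-s)u(s)+\int_s^tS(t-\rho)f(u(\rho))\,d\rho+Z(t),\qquad|Z|\le m .$$
*Then, for $s<t\le t_1$,*
$$\|u(t)\|_\infty\le2m+y_0+\min\big\{\|u(s)\|_\infty,\ (c_0\beta(t-s))^{-1/\beta}\big\}.$$

*Proof.* Take $s=0$. Let $y$ solve $y'=-c_0y^{1+\beta}$ with $y(0)=\|u(0)\|_\infty$. Then $y(t)$ is at most the minimum above. Put $w=u-Z$ and $\varphi=y+m+y_0$. Since $\varphi+Z\ge y+y_0$,
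$$f(\varphi+Z)\le C_0-c_0(y+y_0)^{1+\beta}\le\varphi'.$$

Choose $\lambda$ so large that $\lambda\varphi+\varphi'\ge0$, and that $|f'|\le\lambda$ on an interval containing the values of $u$ and $\varphi+Z$. On that interval, $\xi\mapsto\lambda\xi+f(\xi)$ is nondecreasing and $2\lambda$-Lipschitz. With $g(t)=\|(w(t)-\varphi(t))^+\|_\infty$, this gives
$$\lambda w+f(w+Z)\le\lambda\varphi+\varphi'+2\lambda g .$$
The right side is nonnegative and constant in space. So (6) yields $w(t)\le\varphi(t)+2\lambda\int_0^tg$. By Gronwall's lemma $g=0$, and hence $u\le\varphi+m$. The lower bound is symmetric. ∎

*Proof of Proposition 8 under (D).*

**Step 1: the noise is small at each high level.** Fix $s\in[0,T)$ and $R\ge\max(1,4y_0)$. Put
$$\delta_R=(c_0\beta)^{-1}(R/4)^{-\beta},\qquad t_j=s+j\delta_R,$$
$$\Phi_R(t)=\sigma(u(t))\,1_{\{t\in\mathcal T,\ \|u(t)\|_\infty\le2R\}},\qquad Z_j=I(\Phi_R1_{(t_j,T]}).$$
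Let $\mathcal B(s,R)$ be the event that $(Z_j)^*_{t_{j+2}\wedge T}>R/4$ for some $j\ge0$ with $t_j<T$.

We have $|\Phi_R|\le CR^{1+\gamma}$, and there are at most $CR^\beta$ such indices $j$. Since $\gamma<a\beta$, we can choose $\theta<a$ with $\theta\beta>\gamma$. Lemma 4(b) with $r=\infty$ gives, for large $p$,
$$\mathbb P(\mathcal B(s,R)\mid\mathcal F_s)\le C_pR^{\beta}(\delta_R^\theta R^\gamma)^p\le C_p'R^{\beta-(\theta\beta-\gamma)p}.$$
Hence, uniformly in $s$,
$$\mathbb P(\mathcal B(s,R)\mid\mathcal F_s)\le C_NR^{-N}\quad\text{for every }N.\tag{10}$$

Outside $\mathcal B(s,R)$, the following implication holds for $t\in\mathcal T$ with $t\ge s+2\delta_R$:
$$\|u\|_\infty\le2R\ \text{ on }[t-2\delta_R,t]\quad\Longrightarrow\quad\|u(t)\|_\infty\le R.\tag{11}$$
To see this, choose $j$ with $t\in(t_{j+1},t_{j+2}]$ and restart the mild equation at $t_j$. Its stochastic term on $[t_j,t]$ is $Z_j$. Lemma 9 gives $\|u(t)\|_\infty\le R/2+R/4+R/4$.

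**Step 2: existence and moments.** Take $s=0$ and also $R\ge4\|u_0\|_\infty$. Outside $\mathcal B(0,R)$, suppose that $\|u\|_\infty$ first reaches $2R$ at a time $t\in\mathcal T$. If $t\ge2\delta_R$, this contradicts (11). If $t<2\delta_R$, Lemma 9 on $[0,t]$ gives $\|u(t)\|_\infty\le R/2+y_0+\|u_0\|_\infty\le R$, again a contradiction. Thus
$$\mathbb P\Big(\sup_{t\in\mathcal T}\|u(t)\|_\infty>2R\Big)\le C_NR^{-N}.$$
So the solution exists and $u^*\in L^{\infty-}$.

**Step 3: coming down from infinity.** Fix $s$ and $R$ as in Step 1. For $i\ge0$ put
$$R_i=2^iR,\qquad s_i=s+2\sum_{l\ge i}\delta_{R_l}.$$
Outside $\bigcup_i\mathcal B(s,R_i)$, we claim that $\|u\|_\infty\le R_i$ on $[s_i,T]$ for every $i$. This holds for large $i$ because $u^*<\infty$. It passes from $i+1$ to $i$ by (11), because $s_i=s_{i+1}+2\delta_{R_i}$.

We have $s_0=s+C_1R^{-\beta}$ for a constant $C_1$. So (10) gives
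$$\mathbb P(\|u(t)\|_\infty>R\mid\mathcal F_s)\le C_NR^{-N}\quad\text{whenever }R\ge\max\big\{1,\,4y_0,\,(C_1/(t-s))^{1/\beta}\big\}.$$
Integrating in $R$, for every $\beta_1\ge0$ we obtain a deterministic constant $C$ such that
$$\mathbb E\big[(1+\|u(t)\|_\infty)^{\beta_1}\mid\mathcal F_s\big]\le C(t-s)^{-\beta_1/\beta}\qquad(0\le s<t\le T).\tag{12}$$

**Step 4: exponential moments.** Since $\gamma<a\beta$, we can choose a finite $r>1/a$ with $r\gamma<\beta$. Put
$$\beta_1=\max(\beta',r\gamma)<\beta,\qquad\mu=1-\beta_1/\beta>0,\qquad g(t)=(1+\|u(t)\|_\infty)^{\beta_1}.$$
The integrand in (9) is at most $Cg$. For $0=t_0<t_1<\dots<t_n$, successive conditioning in (12) gives
$$\mathbb E\prod_{i=1}^ng(t_i)\le C^n\prod_{i=1}^n(t_i-t_{i-1})^{\mu-1}.$$
Expand the exponential and integrate over ordered times. This gives
$$\mathbb E\,e^{\lambda\int_0^Tg}\le\sum_{n\ge0}\frac{(\lambda C\,\Gamma(\mu)T^\mu)^n}{\Gamma(1+n\mu)}<\infty .\qquad∎$$

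## 6. Proof of Theorem 1

Existence, uniqueness and the case $j=0$ are proved above.

**Step 1: candidate derivatives.** Let $\Omega_n=\{u^*<n\}=\{u_n^*<n\}$. These events increase to an event of probability one.

On $\Omega_n$ we have $u_m=u$ for all $m\ge n$. By (M2) and continuity, also $D^ju_m=D^ju_n$ there. Thus $v_j=\lim_nD^ju_n$ defines a regular field for $0\le j\le k$, with $v_0=u$. By Lemma 7 and (M2), these fields satisfy (8) with the original coefficients $f,\sigma$.

**Step 2: moments.** Let $1\le j\le k$, and suppose that $v_0^*,\dots,v_{j-1}^*\in L^{\infty-}$. The fields $P_j^f$, $P_j^\sigma$ and $\Psi_{j-1}$ are tensor polynomials in $v_1,\dots,v_{j-1}$. Their coefficients are $f^{(l)}(u)$ with $2\le l\le j$, and $\sigma^{(l)}(u)$ with $0\le l\le j$. All of these are polynomially bounded in $u$.

Lemma 4(a) therefore gives $z_j^*\in L^{\infty-}$. Proposition 6 and (9) then give $v_j^*\in L^{\infty-}$. By induction this holds for all $j\le k$.

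Under (L) we have $z_1=J\sigma(u)$ and $\Lambda_T\le(\kappa+\kappa^r)T$. This gives the stated dependence of the bound for $j=1$.

**Step 3: identification.** Integrability of a local derivative does not by itself imply membership in $\mathbb D^{1,p}$, so we use a cutoff.

Let $M$ be the maximum of $|u_n|$ over a finite subset of $(0,T]\times\overline G$. By the Lipschitz chain rule and (M2), $M\in\mathbb D^{1,p}$ and $|DM|\le(Du_n)^*$. Let the finite sets increase to a dense set. The bound is preserved under weak limits, so (M1) gives
$$u_n^*\in\mathbb D^{1,p},\qquad|D(u_n^*)|\le(Du_n)^*.$$

Take $\zeta\in C^1(\mathbb R;[0,1])$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\zeta_n=\zeta(u_n^*/n)$. Both $\zeta_n$ and $D\zeta_n$ vanish outside $\Omega_n$. Moreover, $\zeta_n\to1$ almost surely and $|D\zeta_n|\le Cv_1^*/n$.

For $0\le j<k$, let
$$X_n=\zeta_nD^ju_n(t,x)=\zeta_nv_j(t,x).$$
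By the product rule, $X_n\in\mathbb D^{1,p}(H^{\otimes j})$ and
$$DX_n=\zeta_nv_{j+1}(t,x)+D\zeta_n\otimes v_j(t,x).$$
By Step 2, $X_n\to v_j(t,x)$ and $DX_n\to v_{j+1}(t,x)$ in every $L^p$. Since $D$ is closed, $v_j(t,x)\in\mathbb D^{1,p}(H^{\otimes j})$ and $Dv_j(t,x)=v_{j+1}(t,x)$. Hence $u(t,x)\in\mathbb D^{k,p}$ and $D^ju=v_j$. ∎

## 7. Proof of Theorem 2

We construct a self-similar noise. At the critical exponent, it can turn a bump into a taller and narrower bump at a cost that does not depend on the scale.

**Step 1: the noise.** For $n\ge0$ put $\ell_n=2^{-n}$ and $\chi_n=1_{\{|x|<\ell_n\}}$. Let $(e_n)_{n\ge0}$ be an orthonormal basis of $U$, and set
$$Be_n=\ell_n^{-\eta}\chi_n .$$
The annulus $\ell_{j+1}\le|x|<\ell_j$ has measure at most $C\ell_j^{\eta q}$. For $h=\sum h_ne_n$, on this annulus
$$|Bh|\le\ell_j^{-\eta}\sum_{n\le j}2^{-\eta(j-n)}|h_n| .$$
Young's inequality for sequences gives $\|Bh\|_{L^q}\le C(\sum|h_n|^q)^{1/q}\le C|h|$. So (B) holds.

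For this $B$, Lemma 4(b) holds without loss of exponent. Precisely, if $\Phi$ is scalar and predictable, $|\Phi|\le1$, and $\Phi$ vanishes up to time $s$, then for all $\delta>0$
$$\mathbb E\big[(I\Phi)^*_{s+\delta}\mid\mathcal F_s\big]\le C\delta^a.\tag{13}$$

To prove this, let $b=(\sum_n(Be_n)^2)^{1/2}$, so that $b(x)\le C|x|^{-\eta}$. The Dirichlet kernel is dominated by the Gaussian kernel, so $S(\rho)b(x)\le C(\sqrt\rho+|x|)^{-\eta}$. Hence
$$\|S(\rho)b\|_{L^p}\le C\rho^{d/(2p)-\eta/2}\qquad(p>q).$$
For $t\le s+\delta$, Minkowski's inequality gives
$$|J_\alpha\Phi(t,x)|^2\le\int_0^\delta\rho^{-2\alpha}\big(S(\rho)b(x)\big)^2\,d\rho .$$
By BDG and Minkowski's inequality again,
$$\|I_\alpha\Phi\|_{L^p(\Omega\times(s,s+\delta)\times G)}\le C\delta^{\frac1p+a-\alpha+\frac d{2p}}.$$
Since $\eta q=d$, (5) gives $\|(I\Phi)^*_{s+\delta}\|_p\le C\delta^a$. The same computation works conditionally on $\mathcal F_s$, which proves (13). By shifting $W$, it also holds when $s$ is a finite stopping time.

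**Step 2: global existence.** In this step we work on $[0,\infty)$. Lemma 9 applies with $c_0=1$ and $y_0=0$. Let $\delta_R$ be as in Section 5.

Define stopping times $\rho_i$ as follows, starting from $\rho_0=0$. Let $X_i$ be the smallest number in $\{1,2,4,\dots\}$ with $X_i\ge\|u(\rho_i)\|_\infty$. Let $\rho_{i+1}$ be the minimum of $\rho_i+\delta_{X_i}$ and the first time after $\rho_i$ at which $\|u\|_\infty=2X_i$. Then $X_{i+1}\le2X_i$.

Consider the stochastic convolution started at $\rho_i$. By (13) and $\gamma=a\beta$, its supremum over $[\rho_i,\rho_{i+1}]$ has conditional mean at most
$$C\varepsilon X_i^{1+\gamma}\delta_{X_i}^a=C'\varepsilon X_i .$$
For small $\varepsilon$, this supremum is at most $X_i/8$ with conditional probability at least $7/8$. In that case Lemma 9 gives
$$\rho_{i+1}=\rho_i+\delta_{X_i},\qquad X_{i+1}\le\max(1,X_i/2).$$

It follows that $\mathbb EX_{i+1}\le1+\frac34\mathbb EX_i$. By Fatou's lemma, $\liminf X_i<\infty$ almost surely. By the conditional Borel–Cantelli lemma, almost surely there is $L$ such that $\rho_{i+1}-\rho_i\ge\delta_L$ infinitely often. Thus $\rho_i\to\infty$ and the solution is global. It is unique by Section 4.

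**Step 3: a deterministic amplification.** Put
$$\Theta=2^{2/\beta},\qquad R_n=\Theta^n=\ell_n^{-2/\beta},\qquad u_0=\psi:=(1-|x|^2)_+^3 .$$
Define rescaled coefficients
$$\hat f_n(y)=-y(R_n^{-2}+y^2)^{\beta/2},\qquad\hat\sigma_n(y)=(R_n^{-2}+y^2)^{(1+\gamma)/2}.$$
They are locally Lipschitz, uniformly in $n$. Consider the Dirichlet problem
$$\partial_tw=\Delta w+\hat f_n(w)+h\chi_0\,\hat\sigma_n(w)\quad\text{on }(0,1]\times2^nG.\tag{14}$$

*Claim.* There are $\mu\in(0,1)$, $h>0$ and $M\ge1$, independent of $n$ and $\varepsilon$, such that $\psi-\mu\le w(0)\le M$ implies
$$-\mu\le w\le M\quad\text{and}\quad w(1,x)\ge\Theta\psi(2x)-\mu.\tag{15}$$

Choose $\lambda$ with $e^\lambda=3\Theta$. Then $e^\lambda\psi(x)\ge\Theta\psi(2x)$, because $\psi\ge27/64$ on $\{|x|\le\frac12\}$. Let $\underline w=e^{\lambda t}\psi-\mu$ and $L=\langle e^\lambda\rangle^\beta$. Since $\hat f_n$ is decreasing,
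$$\hat f_n(\underline w)\ge\hat f_n(e^{\lambda t}\psi)\ge-Le^{\lambda t}\psi .$$
So $\underline w$ is a subsolution of (14) provided that
$$e^{\lambda t}\big((\lambda+L)\psi-\Delta\psi\big)\le h\chi_0\,\hat\sigma_n(\underline w).\tag{16}$$

The function $\psi$ is $C^2$. For $|x|<1$,
$$\Delta\psi=24|x|^2(1-|x|^2)-6d(1-|x|^2)^2,$$
so $\Delta\psi/\psi\to\infty$ as $|x|\uparrow1$. Fix $\mu$ so small that the left side of (16) is nonpositive wherever $\psi\le2\mu$. Where $\psi>2\mu$, the right side is at least $h\mu^{1+\gamma}$. So (16) holds for large $h$, which we now fix.

Since $\gamma<\beta$, we can choose $M\ge1$ with $h(2M^2)^{(1+\gamma)/2}\le M^{1+\beta}$. The constant $M$ is then a supersolution. The parabolic comparison principle gives $\underline w\le w\le M$, which proves the claim.

**Step 4: iteration under a change of measure.** Put $t_n=\sum_{i<n}\ell_i^2<2$, and define
$$\hat u_n(t,x)=R_n^{-1}u(t_n+\ell_n^2t,\ \ell_nx),\qquad E_n=\{\psi-\mu\le\hat u_n(0,\cdot)\le M\text{ on }2^nG\}.$$
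Then $E_0=\Omega$ and $\hat u_{n+1}(0,x)=\Theta^{-1}\hat u_n(1,x/2)$.

Fix $N$. By the Cameron–Martin–Girsanov theorem, there is a probability $\mathbb Q\sim\mathbb P$ under which
$$d\widetilde W=dW-\sum_{n<N}\frac h{\varepsilon\ell_n}\,e_n1_{(t_n,t_{n+1}]}\,dt$$
defines a cylindrical Wiener process. Its density satisfies
$$\mathbb E\big[(d\mathbb Q/d\mathbb P)^2\big]=e^{Nh^2/\varepsilon^2}.$$

Let $n<N$. We have $\ell_n^2R_n^\beta=1$ and, because $\gamma=a\beta$, also $\ell_n^{1-\eta}R_n^\gamma=1$. Hence $\hat u_n$ satisfies the mild form of (14) plus one additional term. That term is the rescaled stochastic convolution of $\sigma(u)$ against $\widetilde W$, started at $t_n$.

Let $Z_n$ be the same term with $\sigma(u)$ replaced by $\sigma(u)1_{\{\|u\|_\infty\le(M+1)R_n\}}$. By (13),
$$\mathbb E_{\mathbb Q}\big[(Z_n)_1^*\mid\mathcal F_{t_n}\big]\le C\varepsilon R_n^{\gamma}\ell_n^{2a}=C\varepsilon .$$

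On $E_n$, let $w$ solve (14) with $w(0)=\hat u_n(0)$. As long as $\|\hat u_n-w\|_\infty\le1$, we have $\|\hat u_n\|_\infty\le M+1$, and Gronwall's lemma gives
$$\|\hat u_n(t)-w(t)\|_\infty\le C(Z_n)^*_1.$$
The constants in the last two displays do not depend on $n$, $N$ or $\varepsilon$.

Put $\mu'=\mu\min(1,\Theta-1)<1$. For small $\varepsilon$, Markov's inequality and continuity in time show that, on $E_n$,
$$\mathbb Q\big((\hat u_n-w)_1^*\le\mu'\mid\mathcal F_{t_n}\big)\ge\tfrac12 .$$
If $E_n$ and this event both occur, then so does $E_{n+1}$. This follows from (15), since $\mu+\mu'\le\Theta\mu$ and $M+\mu'\le\Theta M$.

Therefore $\mathbb Q(E_N)\ge2^{-N}$. By the Cauchy–Schwarz inequality,
$$\mathbb P(E_N)\ge\big(4e^{h^2/\varepsilon^2}\big)^{-N}.$$

**Step 5: conclusion.** On $E_N$ we have $u(t_N,0)\ge(1-\mu)\Theta^N$. So $\mathbb E|u(t_N,0)|^p\to\infty$ whenever $\Theta^p>4e^{h^2/\varepsilon^2}$.

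Suppose that $\sup_t\|Du(t,0)\|_p<\infty$ for such a $p\ge2$. The Poincaré inequality $\|X-\mathbb EX\|_p\le C_p\|DX\|_p$ then bounds $u(t,0)-\mathbb Eu(t,0)$ in $L^p$, uniformly in $t$. Since $u^*<\infty$ almost surely, the variables $u(t,0)$ are tight, so their means are bounded too. This gives $\sup_t\|u(t,0)\|_p<\infty$, a contradiction. ∎

## 8. Proof of Theorem 3

We use the local criterion of Bally and Pardoux [1, Theorem 2.1]. Let $X\in(\mathbb D^\infty)^m$ have Malliavin matrix $\mathcal M=(\langle DX_i,DX_j\rangle_H)$, and let $O\subset\mathbb R^m$ be open. Suppose that
$$\mathbb E\big[(\det\mathcal M)^{-p}1_{\{X\in O'\}}\big]<\infty$$
for all $p$ and all open $O'\Subset O$. Then the law of $X$ has a $C^\infty$ density on $O$.

We take $X_i=u(t,x_i)$ and $O=\{\sigma\neq0\}^m$. By Theorem 1, $X_i\in\mathbb D^\infty$. The functions $f,f',\sigma,\sigma'$ all have polynomial growth here, so their compositions with $u$ have suprema in $L^{\infty-}$.

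**Step 1: increments.** Let $t/2\le s\le t$ and $\varrho=t-s+|x-y|^2$. We claim that
$$\|\sigma(u(t,x))-\sigma(u(s,y))\|_p\le C\varrho^a.\tag{17}$$
By Hölder's inequality, it suffices to prove this for $u$ in place of $\sigma(u)$, for all $p$.

By (K), the increment of $S(\cdot)u_0$ is at most $C\varrho^{1/2}\le C\varrho^a$. For the drift term use the Cauchy–Schwarz inequality in time. For the stochastic term use BDG and the bound preceding (3). By (K), both increments have squared $L^p(\Omega)$ norm at most
$$C\int_0^{t-s}\rho^{-\eta}\,d\rho+C\int_0^s\min(\rho^{-\eta},\varrho\,\rho^{-1-\eta})\,d\rho\le C\varrho^{1-\eta}.$$
This proves (17).

**Step 2: the derivative on a short interval.** Let $0<\delta\le t/2$. Let $\Pi$ be the orthogonal projection of $H$ given by multiplication by $1_{(t-\delta,t]}$. By (8), $v=\Pi Du$ satisfies (7) with
$$F=f'(u),\qquad\Sigma=\sigma'(u),\qquad z=J\big(\sigma(u)1_{(t-\delta,t]}\big).$$

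By (3), $z^*\le C\delta^a\sigma(u)^*$, and $z$ vanishes up to time $t-\delta$. Proposition 6 and (9) show that $\|v^*\|_p\le C\delta^a$, and that $v$ vanishes up to time $t-\delta$. Inserting this into (7) and using (4), we get
$$\|v(t,x_i)-z(t,x_i)\|_p\le C\delta^{1+a}+C\delta^{2a}\le C\delta^{2a}.$$

Define $g_i\in H$ by $g_i(s)=1_{(t-\delta,t)}(s)B^*K_{t-s}(x_i,\cdot)$. Estimate (3) holds pathwise and does not need adaptedness. Together with Minkowski's inequality, (17) and the Gaussian bound in (K), it gives
$$\|z(t,x_i)-\sigma(X_i)g_i\|_p^2\le C\int_0^\delta\big\|K_s(x_i,\cdot)\,(s+|x_i-\cdot|^2)^a\big\|_{L^{q'}}^2\,ds\le C\int_0^\delta s^{2a-\eta}\,ds\le C\delta^{4a}.$$
Thus $Y_\delta=\sum_i|\Pi DX_i-\sigma(X_i)g_i|$ satisfies $\|Y_\delta\|_p\le C_p\delta^{2a}$ for every $p$.

**Step 3: nondegeneracy.** Let $\lambda_{\min}$ be the least eigenvalue of $\mathcal M$, and let $O'\Subset O$. There is $\mu>0$ such that $|\sigma(X_i)|\ge\mu$ for all $i$ on $\{X\in O'\}$. On this event, (N) gives
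$$\lambda_{\min}^{1/2}\ge\min_{|\xi|=1}\Big|\sum_i\xi_i\Pi DX_i\Big|\ge\sqrt c\,\mu\,\delta^{\nu/2}-Y_\delta .$$
By Markov's inequality, for all small $\delta$ and all $p$,
$$\mathbb P\big(\lambda_{\min}\le\tfrac14c\mu^2\delta^\nu,\ X\in O'\big)\le C_p\,\delta^{(2a-\nu/2)p}.$$
Since $\nu<4a$, it follows that $\lambda_{\min}^{-1}1_{\{X\in O'\}}\in L^{\infty-}$. Finally $\det\mathcal M\ge\lambda_{\min}^m$, so the criterion applies. ∎
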